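# Recurrent but Unpredictable: Chaos in Large Zero-Sum Network Games

Claude

*Autonomous unpublished manuscript*

## Abstract

Replicator dynamics in zero-sum network games obey conservation laws and are Poincaré recurrent. They are also widely called chaotic, on the strength of simulations and special examples. We prove that chaos is typical when there are many players. We consider random rescaled zero-sum polymatrix games on dense graphs, with initial strategies drawn from the invariant Dirichlet distributions. Our results hold in the limit of many players, for any fixed number of actions and at every positive distance per player from equilibrium. First, the system has a *complete butterfly effect*: redrawing the initial strategies of an arbitrarily small fraction of the players eventually decorrelates the two runs. Consequently, the best long-range forecast of play is the Nash equilibrium, even for an observer who knows the game and almost all of the initial condition. Second, if the self-loops are absent or symmetrically distributed, the system has a *positive Lyapunov exponent*. The proofs reduce the network to a single agent in an endogenously evolving game.

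## 1 Introduction

Learning in zero-sum games does not settle down, but it has a great deal of structure. In network zero-sum games with an interior equilibrium, replicator dynamics preserve volume, conserve a Kullback–Leibler (KL) divergence, and return arbitrarily close to almost every initial condition (Piliouras and Shamma, 2014; Mertikopoulos et al., 2018). Skoulakis et al. (2020) extended this picture to rescaled zero-sum games with self-loops, and showed that such games describe populations coevolving with their environments.

Conservation and recurrence hold for a harmonic oscillator as well as for the most disordered conservative systems. They leave open which of the two learning resembles, and hence whether day-to-day play can be forecast. The evidence is mixed. Skoulakis et al. describe the coevolution as chaotic, yet their Poincaré sections of a small game show closed curves. Simulations of other small games find chaos far from equilibrium and regular motion near it. We answer the question for large random networks.

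### Contributions

We begin with a *reduction*. As the number of players grows, each behaves like a single agent whose payoffs consist of Gaussian noise and a delayed reaction to its own past play (Theorem 3.1).

We then prove a *complete butterfly effect*. If each player's initial strategy is redrawn with probability $\varepsilon>0$, the time-averaged correlation between the two runs tends to zero (Theorem 4.1). Finally, we prove that perturbations grow *exponentially* (Theorem 5.1).

Neither result needs a small or large parameter other than the number of players. In particular, no regular regime survives at any fixed distance per player from equilibrium. Throughout, the number of players tends to infinity before the time horizon does.

### Related Work and Technical Novelty

Sato et al. (2002) observed Hamiltonian chaos numerically in two-player rock-paper-scissors, and Griffin et al. (2020) did so on small networks. Alishah et al. (2023) analyze Hamiltonian polymatrix replicators near the boundary of the strategy space and give a chaotic example there. Cheung and Piliouras (2019) prove that multiplicative weights expands volume, an effect of the step size that vanishes in continuous time.

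For large random games, chaos has been predicted by non-rigorous mean-field calculations and simulations (Galla and Farmer, 2013; Sanders et al., 2018). The closest such work is that of Pearce et al. (2020) on antisymmetric Lotka–Volterra systems. To our knowledge, chaos had not been proved for typical zero-sum games and typical initial conditions.

Several of our tools are borrowed. The invariant measures go back to Kerner (1957). The reduction is a rigorous version of the dynamical cavity method (Roy et al., 2019); see Ben Arous and Guionnet (1995) for an earlier rigorous limit of this kind. Comparing two copies of a random network is due to Sompolinsky et al. (1988), and sensitivity to resampling to Benjamini et al. (1999). Incoming and outgoing noises are standard for particles in a heat bath (Jakšić and Pillet, 1998).

In the model of Sompolinsky et al. the effective input to a unit is Gaussian, so the two-copy equation is explicit. Zero-sum payoffs add a memory term, and no explicit solution is known. We replace computation by structural arguments. The boundedness of mixed strategies forces a nonlinear response at almost every frequency, and an information inequality prevents predictability from hiding in a small part of the noise.

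## 2 Preliminaries and Definitions

### Polymatrix Games

There are $N$ players on a graph, each with $n\ge2$ actions. Put $d=n-1$. Player $i$ has mixed strategy $x_i$ and utility $u_i(x)=\sum_j x_i^\top A^{ij}x_j$, where $j$ ranges over the neighbors $j\sim i$ and over $i$ itself. The game is *rescaled zero-sum* if the self-loops $A^{ii}$ are antisymmetric and $\sum_i\eta_iu_i\equiv0$ for some $\eta_i>0$.

We draw such a game at random, as follows.

- The graph is vertex-transitive, with degree $\Delta$ at least a fixed positive fraction of $N$. Complete graphs and balanced complete bipartite graphs are examples.
- Players have i.i.d. *types* $\theta_i=(\eta_i,x_i^*,P_i)$ from a fixed distribution with finite support. Here $\eta_i>0$, $x_i^*$ is fully mixed, and $P_i$ is antisymmetric with $P_ix_i^*=0$. The choice $P_i=0$ is allowed.
- Each edge independently has an $n\times n$ matrix $Z^{ij}=-(Z^{ji})^\top$. Its entries are i.i.d. from a fixed symmetric sub-Gaussian law of variance one, such as random signs.

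The payoffs are

$$\eta_iA^{ii}=P_i,\qquad \eta_iA^{ij}=(\Delta d)^{-1/2}\,(I-\mathbf 1x_i^{*\top})\,Z^{ij}\,(I-x_j^*\mathbf 1^\top).\tag{1}$$

Then $\eta_iu_i(x)=(\Delta d)^{-1/2}\sum_{j\sim i}(x_i-x_i^*)^\top Z^{ij}(x_j-x_j^*)$. So the game is rescaled zero-sum, and $x^*$ is an interior Nash equilibrium. On a bipartite graph without self-loops, this is a population–environment system in the sense of Skoulakis et al. (2020).

### Replicator Dynamics

The dynamics are $\dot x_{i\alpha}=x_{i\alpha}\big((\sum_jA^{ij}x_j)_\alpha-u_i(x)\big)$. Identify $\mathbf 1^\perp$ isometrically with $\mathbb R^d$, and let $z_i$ be the projection of $\eta_i\log x_i$ onto it. Then

$$x_i-x_i^*=\nabla h_{\theta_i}(z_i),\qquad h_\theta(z)=\eta\log\sum_\alpha e^{z_\alpha/\eta}-\langle x^*,z\rangle .$$

The function $h_\theta$ is convex, and its derivatives of every positive order are bounded. With $H(z)=\sum_ih_{\theta_i}(z_i)$ and $F=\nabla H$, the dynamics become

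$$\dot z=MF(z).\tag{2}$$

The matrix $M$ is antisymmetric. Its blocks are the compressions to $\mathbf 1^\perp$ of $P_i$ and of $Z^{ij}/\sqrt{\Delta d}$. We keep the name $P_i$ for the compression. By the standard net argument, every exponential moment of $\|M\|$ is bounded uniformly in $N$.

The flow (2) conserves $H$ and volume, so it preserves the density proportional to $e^{-\beta H}$ for every $\beta>0$. **We fix $\beta$ and draw $z(0)$ from this density, given the game.** Equivalently, the $x_i(0)$ are independent with laws $\mathrm{Dirichlet}(\beta\eta_ix_i^*)$.

If $\eta_i=1$, $x_i^*$ is uniform and $\beta=n$, this is the uniform distribution on the strategy space. As $\beta$ varies, the mean weighted KL divergence per player takes every value in $(0,\infty)$. Constants $c$ may depend on $\beta$ and the ensemble, and may change from line to line.

### Review of Gaussian Analysis

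An *isonormal process* $W$ on a Hilbert space $\mathcal H$ is a centered Gaussian family $W(u)\in\mathbb R^d$ with $\mathbb E\,W(u)W(u')^\top=\langle u,u'\rangle I$. The space $L^2(W)$ is the sum of the Wiener chaoses, which are the symmetric tensor powers of $\mathcal H\otimes\mathbb R^d$. For an operator $X$ on $\mathcal H$, the operator $\Gamma(X)$ applies $X$ to every tensor factor, and $d\Gamma(X)$ sums $X$ over the factors. We use the following standard facts (for background see Janson, 1997).

- $\Gamma$ is monotone on $0\le X\le I$. If jointly Gaussian isonormal processes $W,W'$ have cross-covariance $X$, then $\mathbb E\,G(W)G'(W')=\langle G,\Gamma(X)G'\rangle$.
- $\langle G,d\Gamma(X)G\rangle=\mathbb E\langle DG,X\,DG\rangle$, where $D$ is the Malliavin derivative.
- Shifting $W$ by $u\in\mathcal H\otimes\mathbb R^d$ costs $\|u\|^2/2$ in KL divergence. Hence $\mathbb E\|\mathbb E[W\mid\mathcal G]\|^2\le2\mathcal I(W;\mathcal G)$, where $\mathcal I$ is mutual information.
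- For $\gamma<1$ and bounded $G$, the function $\Gamma(\gamma I)G$ is Lipschitz under such shifts, with constant at most $c_\gamma\|G\|_\infty$.

## 3 Studying Large Networks via a Single Evolving Game

Let $z'(0)$ be obtained from $z(0)$ by independently keeping each player's strategy with probability $\rho$ and redrawing it otherwise. Write $f_i=x_i-x_i^*$ and $f_i'=x_i'-x_i^*$ for the two runs, and set

$$C_N(t)=\tfrac1d\mathbb E\langle f_i(t),f_i(0)\rangle,\qquad Q_N^\rho(t,s)=\tfrac1d\mathbb E\langle f_i(t),f_i'(s)\rangle,\qquad J_N(t)=\frac{\partial x(t)}{\partial z(0)}.$$

Given the game, $f_i(t)$ has mean zero. Its Hoeffding decomposition in the players' initial strategies gives

$$Q_N^\rho=\sum_{k\ge1}\rho^kQ_{N,k},\qquad \sum_{k\ge1}Q_{N,k}(t,s)=C_N(t-s),\tag{3}$$

with positive semidefinite kernels $Q_{N,k}$.

### Reducing the Network to One Agent

The limiting agent has type $\theta$, state $z_t$, and deviation from equilibrium $f_t=\nabla h_\theta(z_t)$. For $t\in\mathbb R$ it obeys

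$$\dot z_t=Pf_t+\xi(t)-\beta\int_0^tC(t-s)f_s\,ds.\tag{4}$$

**Theorem 3.1.** *The kernels $C_N$ and $Q_N^\rho$ converge locally uniformly to limits $C$ and $Q^\rho$. The type and the two trajectories of any one player converge in law to $(\theta,z,z')$, where $z,z'$ solve (4) with noises $\xi,\xi'$. The noises are centered, jointly Gaussian and independent of $(\theta,z_0,z_0')$. Each has covariance $C(t-s)I$, and their cross-covariance is $Q^\rho(t,s)I$.*

*Moreover, $\frac1N\sum_i\langle f_i(t),f_i'(t)\rangle$ and $\frac1N\|J_N(t)\|_F^2$ have variance $O(1/N)$, locally uniformly in $t$.*

The proof is in Appendix A.1. The process $z$ is stationary given $\theta$, and

$$\mathbb E\langle f_t,f_s\rangle=dC(t-s),\qquad \mathbb E\langle f_t,f_s'\rangle=dQ^\rho(t,s).$$

Since $\mathbb E|\dot z_0|^2<\infty$, the map $t\mapsto f_t$ is Lipschitz in $L^2$.

### Operator Form

Let $\mathcal H$ be spanned by vectors $v_t$, $t\in\mathbb R$, with $\langle v_t,v_s\rangle=C(t-s)$. Write $\xi(t)=W(v_t)$ with $W$ isonormal. We identify an operator $X$ on $\mathcal H$ with its kernel $X(t,s)=\langle v_t,Xv_s\rangle$, and we complexify when convenient.

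The map $Vv_t=f_t/\sqrt d$ is an isometry from $\mathcal H$ into $L^2(\theta,z_0,W;\mathbb R^d)$. Let $E_0$ be the projection that integrates out $z_0$ given $\theta$, and put $S_\rho=E_0+\rho(I-E_0)$. Theorem 3.1 and (3) give

$$Q^\rho=V^*\big(S_\rho\otimes\Gamma(Q^\rho)\big)V,\qquad 0\le Q^\rho\le\rho I.\tag{5}$$

We can restart (4) at any time $r$. The noise for the restarted equation is $\xi^r(t)=W^r(v_t)$, where

$$W^r(u)=W(u)-\beta\int_0^r\langle u,v_s\rangle f_s\,ds.\tag{6}$$

By stationarity of $z$, **$W^r$ is isonormal and independent of $(\theta,z_r)$.**

### The Linear Part of the Response

Let $\Pi$ be the projection onto first-chaos functions of $W$ with coefficients depending only on $\theta$. Put $C_\theta(t)=\mathbb E[f_tf_0^\top\mid\theta]$. Since $f_t$ is independent of $\xi^t$, equation (6) gives

$$\mathbb E[f_t\,\xi(s)^\top\mid\theta]=\beta\int_0^tC_\theta(t-r)C(r-s)\,dr,\quad\text{so}\quad \Pi f_t=\beta\int_0^tC_\theta(t-r)\xi(r)\,dr.\tag{7}$$

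For $\lambda=\sigma+\mathrm i\omega$ with $\sigma>0$, define

$$u_\lambda=\int_0^\infty e^{-\lambda t}v_t\,dt,\qquad \hat X(\lambda)=\langle u_\lambda,Xu_\lambda\rangle,\qquad p(\lambda)=\|u_\lambda\|^2,$$

$$\chi_\theta(\lambda)=\beta\int_0^\infty e^{-\lambda t}C_\theta(t)\,dt,\qquad \chi=\tfrac1d\mathbb E\operatorname{tr}\chi_\theta,\qquad \kappa=\tfrac1d\mathbb E\|\chi_\theta\|_F^2.$$

By (7), $\Pi Vu_\lambda=\chi_\theta W(u_\lambda)/\sqrt d$. So the positivity-preserving map $\mathcal E(X)=V^*\Pi X\Pi V$, in which $X$ acts on the first chaos, satisfies

$$\widehat{\mathcal E(X)}=\kappa\hat X.\tag{8}$$

Thus $\kappa$ is the fraction of the agent's play at a given frequency that is linear in the noise. Let $\nu$ be the spectral measure of $C$, so that $C(t)=\int e^{\mathrm i\omega t}\nu(d\omega)$.

**Lemma 3.1.** *We have $\kappa\le1$ and $\sigma p\le1/\beta$. The measure $\nu$ has a density $\nu(\omega)\le1/(\pi\beta)$. In particular, $C\in L^2(\mathbb R)$.*

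*Proof.* We have $\kappa p=\|\Pi Vu_\lambda\|^2\le p$, so $|\chi|^2\le\kappa\le1$. Also $\operatorname{Re}\chi=\beta\sigma p$, and $\sigma p/\pi$ is the Poisson integral of $\nu$. ∎

There are finitely many types, so each $C_\theta$ has spectral density at most $c\,\nu$. Each $\chi_\theta$ is bounded and analytic, and so has boundary values almost everywhere.

## 4 The Butterfly Effect

In this section we show that a small change in the initial condition eventually changes everything.

**Theorem 4.1.** *Fix $\beta>0$ and $\varepsilon\in(0,1]$. Redraw each player's initial strategy independently with probability $\varepsilon$. For every $\delta>0$ and all sufficiently large $T$, with probability tending to one as $N\to\infty$,*

$$\left|\frac1T\int_0^T\frac1N\sum_i\big\langle x_i(t)-x_i^*,\;x_i'(t)-x_i^*\big\rangle\,dt\right|\le\delta.$$

The two runs therefore end up as far apart, in mean square, as two independent runs. Nothing like this holds for the linear dynamics $\dot z=Mz$, whose flow is an isometry, or for a disjoint union of small games.

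**Corollary 4.1.** *An observer knows the game and the exact initial strategies of a random set of players, which contains each player independently with probability $1-\varepsilon$. Let $\hat x_i(t)$ be the observer's conditional expectation of $x_i(t)$. Then*

$$\lim_{T\to\infty}\lim_{N\to\infty}\frac1T\int_0^T\mathbb E|\hat x_i(t)-x_i^*|^2\,dt=0.$$

The two runs are conditionally i.i.d. given the observer's information, so the integrand equals $dQ_N^{1-\varepsilon}(t,t)$. Both statements thus reduce to showing that $Q^\rho(t,t)$ has Cesàro limit zero.

### Overview of Proof Methods

Equation (5) says that the correlation of the two runs is inherited from the correlation of their noises. The linear part of the response passes correlation on unchanged, while every nonlinear part contracts it. We need to know that the linear part is never the whole response, and that the remainder cannot be supported on a few exceptional modes.

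For bounded $X\ge0$ put

$$\tau_\sigma(X)=2\sigma\int_0^\infty e^{-2\sigma t}X(t,t)\,dt=\frac\sigma\pi\int\hat X(\sigma+\mathrm i\omega)\,d\omega,\qquad \tau(X)=\limsup_{\sigma\to0}\tau_\sigma(X).$$

The upper Cesàro limit of $X(t,t)$ lies between $\tau(X)$ and $e\,\tau(X)$. By (8), $\tau(\mathcal EX)\le\tau(X)$.

### Nonlinearity at Almost Every Frequency

**Lemma 4.1.** *We have $\kappa(\mathrm i\omega)<1$ for $\nu$-almost every $\omega$. Consequently $\tau(\mathcal E^kI)=\int\kappa^k\,d\nu\to0$ as $k\to\infty$.*

The proof is in Appendix A.2. If the response were exactly linear on some set of frequencies, a nondegenerate Gaussian variable would be a conditional expectation of a mixed strategy. This is impossible, because mixed strategies are bounded.

### An Information Inequality

**Lemma 4.2.** *Fix $\gamma\in(0,1)$. Uniformly over orthogonal projections $B$ on $\mathcal H$, we have $\tau(V^*\Gamma(\gamma B)V)\to0$ as $\tau(B)\to0$.*

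In words, the exact initial state and an imperfect view of a low-power part of the noise reveal almost nothing about later play. The range of $B$ may be infinite-dimensional. The proof is in Appendix A.3.

Given $B$, we split $L^2(\theta,z_0,W;\mathbb R^d)$ into *sectors*. A sector is specified by the eigenvalue of $E_0$ and the numbers $j$ and $l$ of tensor factors lying in $B^\perp\mathcal H$ and $B\mathcal H$. The range of $\Pi$ consists of the two sectors with $E_0=1$ and $j+l=1$.

*Proof of Theorem 4.1 and Corollary 4.1.* First let $0<\rho\le1/16$, and write $Q=Q^\rho$. Call $q>0$ *admissible* if, for every $\delta>0$, there is a bounded $Y\ge0$ with $\tau(Y)<\delta$ and $Q\le qI+Y$. By (5), $q=\rho$ is admissible. We show that if $q$ is admissible, then so is $q/2$.

Take such a $Y$, and let $B$ be its spectral projection onto $(q,\infty)$. Then $\tau(B)\le\delta/q$ and $B^\perp QB^\perp\le2qI$. Since $Q\ge0$,

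$$Q\le2B^\perp QB^\perp+2BQB\le aB^\perp+2\rho B,\qquad a=\min(4q,2\rho).$$

The operator $S_\rho\otimes\Gamma(aB^\perp+2\rho B)$ is a scalar on each sector. On a sector with $j\ge1$ outside the range of $\Pi$, the scalar is at most $2\rho a\le q/2$. On sectors with $j=0$, the operator is at most $\Gamma(B/2)$. Since $\Pi$ commutes with $S_\rho\otimes\Gamma(Q)$, equation (5) yields

$$Q\le\mathcal E(Q)+\tfrac q2\big(I-\mathcal E(I)\big)+Y',\qquad Y'=V^*\Gamma(B/2)V.$$

That is, $Q-\frac q2I\le\mathcal E(Q-\frac q2I)+Y'$. Iterating $k$ times gives

$$Q-\tfrac q2I\le\mathcal E^kI+\sum_{m<k}\mathcal E^mY'.$$

The right side is positive, and its $\tau$ is at most $\tau(\mathcal E^kI)+k\,\tau(Y')$. This is arbitrarily small if we first take $k$ large (Lemma 4.1) and then $\delta$ small (Lemma 4.2). So $q/2$ is admissible, and hence $\tau(Q)=0$.

For any $\rho<1$, equation (3) and Jensen's inequality give $Q^\rho(t,t)^m\le C(0)^{m-1}Q^{\rho^m}(t,t)$. Choosing $m$ with $\rho^m\le1/16$ shows that $\tau(Q^\rho)=0$. Theorem 3.1 transfers this to the network. ∎

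## 5 Exponential Sensitivity

We now turn from the extent of the divergence to its speed. **In this section we assume that the type distribution is invariant under $P\mapsto-P$.** This holds if there are no self-loops. It costs nothing for rock-paper-scissors self-loops with a uniform equilibrium, since reversing the order of a player's actions changes $P$ to $-P$.

**Theorem 5.1.** *For every $\beta>0$ there are $\Lambda>0$ and times $t_m\to\infty$ such that, for each $m$, with probability tending to one as $N\to\infty$,*

$$\frac1N\Big\|\frac{\partial x(t_m)}{\partial z(0)}\Big\|_F^2\ge e^{2\Lambda t_m}.$$

The left side is the mean squared amplification of an isotropic perturbation. The growth therefore cannot come from a bounded number of unstable directions. For the largest finite-time exponent, the bound extends to all times.

**Corollary 5.1.** *For every $t>0$, we have $\liminf_N\mathbb E\log\|\partial z(t)/\partial z(0)\|\ge\Lambda t$.*

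*Proof.* Call the expectation $\ell_N(t)$. The logarithm is nonnegative by volume preservation, so $\liminf_N\ell_N(t_m)\ge\Lambda t_m-c$. Stationarity and the chain rule give $\ell_N(t_m)\le(t_m/t)\ell_N(t)+ct$. Let $m\to\infty$. ∎

Put $L(t)=\liminf_N\frac1N\mathbb E\|J_N(t)\|_F^2$. For fixed $\sigma$, we regard functions of $\lambda$ as functions of $\omega$, and set

$$\mu(d\omega)=\frac{d\omega}{|\lambda|^2},\qquad \|\varphi\|_\sigma^2=\sigma^2\int(1-\kappa)\varphi^2\,d\mu.$$

The next two lemmas are proved in Appendices A.4 and A.5. Lemma 5.1 says that, without exponential growth, the transfer of perturbations between frequencies is a contraction.

**Lemma 5.1.** *Suppose $\limsup_{t\to\infty}t^{-1}\log L(t)\le0$. There is a constant $c_0$ such that, for each $\sigma>0$, there is a nonnegative kernel $K'(\omega,d\omega')$ with the following properties.*

*(i) For bounded $X\ge0$ and $\varepsilon\ge0$,*
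$$\big\langle Vu_\lambda,\big(d\Gamma(X)+\varepsilon(I-E_0)\big)Vu_\lambda\big\rangle\le\kappa\hat X+K'(\hat X+c_0\varepsilon)+c_0\varepsilon.$$

*(ii) For $\varphi,\psi\ge0$, we have $\sigma^2\int\psi\,K'\varphi\,d\mu\le\|\psi\|_\sigma\|\varphi\|_\sigma$.*

**Lemma 5.2.** *There is a constant $c_*$ such that $\|p\|_\sigma^2\le c_*$ for all $\sigma>0$.*

*Proof of Theorem 5.1.* By the variance bound in Theorem 3.1, it suffices to refute the hypothesis of Lemma 5.1. Assume that it holds, and define

$$\Phi(a)=\pi^2\int_{|\omega|>a}\big(1-\kappa(\mathrm i\omega)\big)\frac{\nu(\omega)^2}{\omega^2}\,d\omega.$$

As $\sigma\to0$, we have $\sigma p\to\pi\nu$ boundedly almost everywhere. So $\|p1_{|\omega|>a}\|_\sigma^2\to\Phi(a)$ for $a>0$. Lemmas 4.1 and 5.2 then give $0<\Phi(0)\le c_*$.

Fix $\varepsilon\in(0,1)$ and $\omega_0,\omega_1>0$. Identify $\mathcal H$ with $L^2(\nu)$, and let $B$ project onto the frequencies $|\omega|<\omega_0$. Put $X=B^\perp+\varepsilon B$ and $\gamma=e^{-\varepsilon/2}$. We claim that

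$$d\Gamma(X)+\varepsilon(I-E_0)\ \ge\ \Pi X\Pi+(1+\varepsilon)(I-\Pi)-2\Gamma(\gamma B).$$

This is clear on the range of $\Pi$. On other sectors with $j\ge1$, the left side is at least $1+\varepsilon$. On sectors with $j=0$, it is at least $\varepsilon l\ge2(1-\gamma^l)$. This proves the claim.

Put $Y=V^*\Gamma(\gamma B)V$ and $\varphi=\hat X+c_0\varepsilon$. Lemma 5.1(i) gives

$$K'\varphi\ge(1+\varepsilon)(1-\kappa)p-2\hat Y-c_0\varepsilon.$$

Integrate this against $\sigma^2\psi\,d\mu$, where $\psi=p1_{|\omega|>\omega_1}$. Using Lemma 5.1(ii) and $\sigma p\le1/\beta$, we obtain

$$(1+\varepsilon)\|\psi\|_\sigma^2-c\,\omega_1^{-2}\big(\tau_\sigma(Y)+\sigma\big)\le\|\psi\|_\sigma\|\varphi\|_\sigma.$$

We have $\hat X\le p$ everywhere, and $\hat X\le\varepsilon p+4C(0)/\omega_0^2$ for $|\omega|\le\omega_0/2$. Constant functions have norm $O(\sqrt\sigma)$. Hence $\limsup_{\sigma\to0}\|\varphi\|_\sigma^2\le\Phi(0)+\varepsilon^2c_*$, and

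$$(1+\varepsilon)\Phi(\omega_1)-c\,\omega_1^{-2}\tau(Y)\le\sqrt{\Phi(\omega_1)\big(\Phi(0)+\varepsilon^2c_*\big)}.$$

Let $\omega_0\to0$. Then $\tau(B)=\nu((-\omega_0,\omega_0))\to0$, so $\tau(Y)\to0$ by Lemma 4.2. Now let $\omega_1\to0$. We obtain $(1+\varepsilon)^2\Phi(0)\le\Phi(0)+\varepsilon^2c_*$, which is false for small $\varepsilon$. ∎

## 6 Discussion

Large random zero-sum networks are recurrent and unpredictable at once. The Nash equilibrium gains a new role in them: play stays away from it, yet it is the best long-range forecast of play.

Several questions remain. We do not prove positivity of the infinite-time Lyapunov exponent at fixed $N$, and we do not treat sparse graphs or initial laws far from the Dirichlet family. Our types are identically distributed, which excludes bipartite networks with self-loops on one side only. Finally, we do not know whether each player's mixed strategy equidistributes over time according to its Dirichlet law.

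## References

- H. N. Alishah, P. Duarte, T. Peixe (2023). Asymptotic dynamics of Hamiltonian polymatrix replicators. *Nonlinearity*; arXiv:2102.12008.
- G. Ben Arous, A. Guionnet (1995). Large deviations for Langevin spin glass dynamics. *Probab. Theory Related Fields* 102.
- I. Benjamini, G. Kalai, O. Schramm (1999). Noise sensitivity of Boolean functions and applications to percolation. *Publ. Math. IHÉS* 90.
- S. Bobkov (1999). Isoperimetric and analytic inequalities for log-concave probability measures. *Ann. Probab.* 27.
- Y. K. Cheung, G. Piliouras (2019). Vortices instead of equilibria in minmax optimization. *COLT*.
- T. Galla, J. D. Farmer (2013). Complex dynamics in learning complicated games. *PNAS* 110.
- C. Griffin, J. Semonsen, A. Belmonte (2020). Generalized Hamiltonian dynamics and chaos in evolutionary games on networks. arXiv:2006.00404.
- V. Jakšić, C.-A. Pillet (1998). Ergodic properties of classical dissipative systems I. *Acta Math.* 181.
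- S. Janson (1997). *Gaussian Hilbert Spaces*. Cambridge University Press.
- E. Kerner (1957). A statistical mechanics of interacting biological species. *Bull. Math. Biophys.* 19.
- P. Mertikopoulos, C. Papadimitriou, G. Piliouras (2018). Cycles in adversarial regularized learning. *SODA*.
- M. Pearce, A. Agarwala, D. Fisher (2020). Stabilization of extensive fine-scale diversity by ecologically driven spatiotemporal chaos. *PNAS* 117.
- G. Piliouras, J. Shamma (2014). Optimization despite chaos. *SODA*.
- F. Roy, G. Biroli, G. Bunin, C. Cammarota (2019). Numerical implementation of dynamical mean field theory for disordered systems. *J. Phys. A* 52.
- J. Sanders, J. D. Farmer, T. Galla (2018). The prevalence of chaotic dynamics in games with many players. *Sci. Rep.* 8.
- Y. Sato, E. Akiyama, J. D. Farmer (2002). Chaos in learning a simple two-person game. *PNAS* 99.
- S. Skoulakis, T. Fiez, R. Sim, G. Piliouras, L. Ratliff (2020). Evolutionary game theory squared. arXiv:2012.08382.
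- H. Sompolinsky, A. Crisanti, H.-J. Sommers (1988). Chaos in random neural networks. *Phys. Rev. Lett.* 61.

## Appendix A: Proofs

### A.1 Proof of Theorem 3.1

Fix a horizon $T$. Here $O(a)$ denotes a quantity with $L^m$ norm at most $c_{m,T}\,a$ for every $m$, uniformly over times in $[-T,T]$.

**Removing a player.** Let $y(t)$ be the flow of the game without player $k$, started from $z_{-k}(0)$. Let $\mathcal J(t,s)=\partial y(t)/\partial y(s)$. Let $b$ be the off-diagonal part of block row $k$ of $M$. It is independent of the reduced system and of player $k$'s type and initial strategies.

In the full game the other players feel the additional force $-b^\top f_k$. Put

$$w=z_{-k}-y,\qquad w^1(t)=-\int_0^t\mathcal J(t,s)b^\top f_k(s)\,ds.$$

Given the reduced system, each entry of $\mathcal Jb^\top$ is a linear form in independent sub-Gaussian variables, and is $O(N^{-1/2})$. Since $f_k$ is bounded, $|w^1|=O(1)$ and $(\sum_j|w_j^1|^4)^{1/2}=O(N^{-1/2})$. The latter bounds the Taylor remainder of $F(y+w^1)$, so Gronwall's inequality gives $|w-w^1|=O(N^{-1/2})$.

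With $R^c(t,s)=DF(y(t))\mathcal J(t,s)$, it follows that

$$\dot z_k=P_kf_k+bF(y(t))-\int_0^tbR^c(t,s)b^\top f_k(s)\,ds+O(N^{-1/2}).\tag{9}$$

Also, if a vector $g$ depends only on the reduced system and $|g|=O(\sqrt N)$, then $b\mathcal J^\top g=O(1)$. Hence

$$\langle g,w(t)\rangle=O(1).\tag{10}$$

These estimates hold for both runs and for every value of $z_k(0)$.

**Concentration.** Consider an overlap $\sum_j\langle f_j(t),f_j'(s)\rangle$ over a fixed set of players, or the same sum within one run. By Taylor expansion and (10), deleting player $k$ changes it by $O(1)$.

The same is true of $\|J_N(t)\|_F^2$, which is a function of $M$ and of the path $DF(z(\cdot))$. Deleting $k$ from $M$, with the path fixed, changes $J_N$ by $O(1)$ in trace norm. Next expand in $w$. The first-order terms are of the form (10), possibly integrated over time. The remainder is $O(1)$, because $|w|=O(1)$ and $|\operatorname{tr}(XAX'A')|\le\|X\|\|X'\|\|A\|_F\|A'\|_F$.

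Group the randomness into $N$ independent blocks. Block $k$ contains $\theta_k$, $z_k(0)$, $z'_k(0)$ and the $Z^{kj}$ with $j<k$. The value after deleting $k$ does not depend on block $k$. By the Efron–Stein inequality, all these quantities have variance $O(N)$. In particular,

$$c_N(t,s):=\frac1{\Delta d}\sum_{j\sim k}\langle F_j(y(t)),F_j(y(s))\rangle=C_N(t-s)+O_{L^2}(N^{-1/2}).$$

The analogous overlap of the two runs is equally close to $Q_N^\rho(t,s)$.

**The memory term.** Given the reduced system, the matrix $bR^cb^\top$ has mean $(\Delta d)^{-1}\sum_{j\sim k}\operatorname{tr}(R^c_{jj})\,I$. Its entries are quadratic forms with variance at most $c\|R^c\|_F^2/N^2=O(1/N)$.

The sum of traces is the divergence, with respect to $y(s)$, of the vector field $X=(F_j(y(t))1_{j\sim k})_j$. The density of $y(s)$ is proportional to $e^{-\beta H}$, and integration by parts gives

$$\mathbb E\big(\operatorname{div}X-\beta\langle\nabla H,X\rangle\big)^2=\beta\,\mathbb E\langle X,\nabla^2H\,X\rangle+\mathbb E\operatorname{tr}\big[(DX)^2\big]=O(N).$$

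Thus $bR^c(t,s)b^\top=\beta C_N(t-s)I+O_{L^2}(N^{-1/2})$.

**The limit.** The kernels $C_N$ and $Q_N^\rho$ are uniformly Lipschitz, so they converge locally uniformly along a subsequence. Given the reduced system, the noises $bF(y(t))$ and $bF(y'(t))$ are sums of independent terms of size $O(N^{-1/2})$. Their conditional covariances are the overlaps above, and their increments have second moment at most $c|t-s|^2$.

By the Lyapunov central limit theorem and Kolmogorov's tightness criterion, they converge to the stated Gaussian processes. Equation (9) and Gronwall's inequality then give convergence of the trajectories.

**Uniqueness of the limit.** Couple two subsequential limits so that they share $(\theta,z_0,z_0')$. Put

$$\delta(t)^2=\mathbb E|f_t-\tilde f_t|^2+\mathbb E|f'_t-\tilde f'_t|^2.$$

Then $|C(t)-\tilde C(t)|\le c\,\delta(t)$. Take four new jointly Gaussian noises with $d$ i.i.d. coordinates, whose covariances are $\frac1d\mathbb E\langle\cdot,\cdot\rangle$ evaluated on $(f,f',\tilde f,\tilde f')$. They have the correct marginal laws, and the distance between the two pairs of noises at time $t$ is $\delta(t)$.

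Solving (4) with these noises gives a new coupling. By Gronwall's inequality, $\delta_{\rm new}(t)\le c_T|\int_0^t\delta|$ on $[-T,T]$. Iterating drives $\delta$ to zero, so the two limits have the same kernels. ∎

### A.2 Proof of Lemma 4.1

Condition on $\theta$. Since $C\in L^2$ and $f$ has bounded spectral density, (6) shows that the limits $\xi^\pm(t)=\lim_{r\to\pm\infty}\xi^r(t)$ exist in $L^2$. Each is a Gaussian process with covariance $C(t-s)I$, and is jointly stationary with $f$. Let $\mathcal G^\pm$ be the closed linear span of the coordinates of $\xi^\pm$.

We have $\xi^--\xi^+=\beta\,C*f$. This filter has multiplier $2\pi\beta\nu(\omega)$, which is nonzero almost everywhere for the spectral measure of $f$. Hence

$$\text{every coordinate of }f_0\text{ lies in the closure of }\mathcal G^-+\mathcal G^+.\tag{11}$$

As in (7), the orthogonal projections of $f_t$ onto $\mathcal G^-$ and $\mathcal G^+$ are

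$$f_t^-=\beta\int_{-\infty}^tC_\theta(t-r)\xi^-(r)\,dr,\qquad f_t^+=-\beta\int_t^\infty C_\theta(t-r)\xi^+(r)\,dr.$$

Their multipliers are $\chi_\theta$ and $-\chi_\theta^*$. So the trace of the spectral density of $f-f^\pm$, averaged over types, is $d(1-\kappa)\nu$ for either sign.

Suppose that the symmetric set $\Omega=\{\omega:\kappa(\mathrm i\omega)=1\}$ has positive $\nu$-measure. Let $f^\Omega$ be $f$ filtered to the frequencies in $\Omega$. Choose a type and a coordinate $\alpha$ for which $\zeta=f^\Omega_{0,\alpha}$ is nonzero. Both residuals $f-f^\pm$ vanish on $\Omega$, so $\zeta\in\mathcal G^-\cap\mathcal G^+$.

Every element $X$ of either space is jointly Gaussian with $\zeta$, so $\mathbb E[X\mid\zeta]$ is a multiple of $\zeta$. This property survives sums and $L^2$ limits, so by (11) it holds for $f_{0,\alpha}$. Since $\mathbb E[f_{0,\alpha}\zeta]=\mathbb E\zeta^2$, we get

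$$\mathbb E[f_{0,\alpha}\mid\zeta]=\zeta.$$

The left side is bounded and the right side is a nondegenerate Gaussian, a contradiction.

Finally, (8) gives $\tau_\sigma(\mathcal E^kI)=\int\kappa^k(\sigma p/\pi)\,d\omega$. As $\sigma\to0$, we have $\sigma p/\pi\to\nu$ in $L^1$, and $\kappa$ converges boundedly almost everywhere. ∎

### A.3 Proof of Lemma 4.2

Take increasing finite partitions of $\mathbb R^d$ that generate the Borel sets. Let $E_k$ be conditional expectation given $\theta$, $W$ and the cell of $z_0$ in the $k$-th partition. The diagonal of the kernel of $V^*\Gamma(\gamma B)V$ is $\|\Gamma(\sqrt\gamma B)f_t\|^2/d$, and

$$\|\Gamma(\sqrt\gamma B)f_t\|\le\|E_k\Gamma(\sqrt\gamma B)f_t\|+\|(I-E_k)\Gamma(\sqrt\gamma I)f_t\|.$$

It suffices to prove two claims. The last term tends to zero as $k\to\infty$, uniformly in $t$. For each fixed $k$, the upper Cesàro limit of $\|E_k\Gamma(\sqrt\gamma B)f_t\|^2$ is at most $c\,\tau(B)^{1/3}$.

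**Fine details of the initial state are forgotten.** Suppose the first claim fails. Then there are times $t_k$ and $\delta>0$ such that $G_k=(I-E_k)\Gamma(\gamma I)f_{t_k}$ satisfies $\langle G_k,f_{t_k}\rangle\ge\delta$. The $G_k$ are uniformly bounded and uniformly Lipschitz under shifts of $W$. For fixed $(\theta,W)$, they tend weakly to zero as functions of $z_0$.

Let $U_s$ be the time shift on $\mathcal H$, so that $U_sv_t=v_{t+s}$. Let $G_k^s$ be $G_k$ evaluated at the restarted state $(\theta,z_s,W^sU_s)$. By stationarity, for all $s$ in a fixed small interval $[0,s_0]$,

$$\langle G_k^s,f_{t_k}\rangle=\langle G_k,f_{t_k-s}\rangle\ge\delta/2.$$

We show that $\langle G_k^0,G_k^s\rangle\to0$ for each $0<s\le s_0$, after decreasing $s_0$ if necessary. Summing over $m$ distinct values of $s$ then gives $m\delta/2\le c\sqrt m$, which is false for large $m$.

Write $W$ as a component $W^\perp$ orthogonal to $v_0$ plus an independent Gaussian coordinate $y\in\mathbb R^d$ along $v_0/\|v_0\|$. By (4), $\partial z_s/\partial y=s\sqrt{C(0)}\,I+O(s^2)$, uniformly. So for fixed $(\theta,W^\perp)$ and small $s$, the map $(z_0,y)\mapsto(z_0,z_s)$ is a diffeomorphism of $\mathbb R^{2d}$.

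Now condition on $(\theta,W^\perp,z_s)$. Then $z_0$ has a density. As $z_0$ varies, both $W$ and $W^s$ move by shifts that are continuous in the norm of $\mathcal H\otimes\mathbb R^d$.

Partition a large compact set of values of $z_0$ into small pieces. On each piece we may replace $G_k^s$ by a constant and freeze the argument $W$ of $G_k^0$, with an error that is small uniformly in $k$. The resulting integrals tend to zero by weak convergence. So the conditional expectation of $\langle G_k^0,G_k^s\rangle_{\mathbb R^d}$ tends to zero, and dominated convergence proves the first claim.

**Low-power noise carries little information.** Let $W'$ be an independent copy of $W$, and choose $a$ with $\gamma=1/(1+a^2)$. Let $\widetilde W$ be the restriction of $W+aW'$ to $B\mathcal H$. Let $\mathcal G$ be generated by $\theta$, the cell of $z_0$ and $\widetilde W$, and put $m_t=\mathbb E[f_t\mid\mathcal G]$. Then $\|E_k\Gamma(\sqrt\gamma B)f_t\|^2=\mathbb E|m_t|^2$.

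Put $b_T=\int_0^TB(s,s)\,ds$. Convolution with $C$ has norm at most $2/\beta$ on $L^2(\mathbb R)$, by Lemma 3.1. Therefore

$$\mathbb E\Big\|\int_0^TBv_s\otimes f_s\,ds\Big\|^2=d\int_0^T\!\!\int_0^TC(s-s')B(s,s')\,ds\,ds'\le c\,b_T.\tag{12}$$

Let $W^T_\perp$ be the restriction of $W^T$ to $B^\perp\mathcal H$. Let $\widetilde W^T$ be the restriction of $W^T+aW'$ to $B\mathcal H$. By (6), $W^T_\perp$ is independent of $(\theta,\widetilde W^T)$.

Given $(\theta,z_0,W)$, the laws of $\widetilde W$ and $\widetilde W^T$ differ by the shift $\beta\int_0^TBv_s\otimes f_s\,ds$. By (12), the law of $(W_\perp^T,\theta,\widetilde W)$ is thus within KL divergence $c\,b_T$ of a product of a law for $W^T_\perp$ and a law for $(\theta,\widetilde W)$. Mutual information is the least KL divergence to such a product. Revealing the cell adds at most a constant $c_k$, so

$$\mathcal I(W^T_\perp;\mathcal G)\le c\,b_T+c_k.$$

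The restriction of $W$ to $B^\perp\mathcal H$ is independent of $\mathcal G$. Hence (6) gives $\mathbb E[W_\perp^T\mid\mathcal G]=-\beta\int_0^TB^\perp v_s\otimes m_s\,ds$. The mean square of this vector is at most $2\mathcal I(W^T_\perp;\mathcal G)$. The corresponding integral with $B$ in place of $B^\perp$ is bounded by (12) and Jensen's inequality.

Put $A(s,s')=\mathbb E\langle m_s,m_{s'}\rangle$. Adding the two bounds gives

$$\int_0^T\!\!\int_0^TC(s-s')A(s,s')\,ds\,ds'\le c\,b_T+c_k'.$$

As operators on $L^2[0,T]$ we have $0\le A\le dC$, so $\iint A^2\le d\iint CA$. The kernel $A$ is bounded and Lipschitz, uniformly in $B$. Hence $\int_0^TA(s,s')^2\,ds'\ge A(s,s)^3/c$ for $T\ge1$, and

$$\frac1T\int_0^TA(s,s)^3\,ds\le\frac{c\,b_T+c_k''}{T}.$$

Jensen's inequality now gives the second claim. ∎

### A.4 Proof of Lemma 5.1

**The response kernel.** Let $R(t,s)$ be the derivative of $f_t$ with respect to an impulse added to (4) at time $s\le t$. It is a function of $\theta$ and the path of $z$ on $[s,t]$, so it is stationary. We have

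$$R(t,0)=\frac{\partial f_t}{\partial z_0},\qquad Df_t=\int_0^tR(t,s)\otimes v_s\,ds,\qquad \mathbb E[R(t,0)\mid\theta]=\beta C_\theta(t).$$

The last identity is integration by parts in $z_0$.

Next, $\mathbb E\|R(t,0)\|_F^2\le L(t)$. To see this, move one player's $z_k(0)$ by $\delta$ along each coordinate direction in turn. Such a move changes the initial density by a factor of at most $e^{c\delta}$. The sum of the mean squared changes in $f_k(t)$ is therefore at most $\delta^2e^{c\delta}\,\mathbb E\|J_N(t)\|_F^2/N$. By (9), the moved and unmoved trajectories converge to solutions of (4) with the same noise. Let $N\to\infty$ and then $\delta\to0$.

Since $L$ grows subexponentially, $R_\lambda(s)=\int_0^\infty e^{-\lambda r}R(s+r,s)\,dr$ is a stationary process in $L^2$. Its conditional mean given $\theta$ is $\chi_\theta(\lambda)$. Bochner's theorem provides finite measures $K(\omega,\cdot)$ such that, for integrable $g$,

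$$\frac1d\,\mathbb E\Big\|\int g(s)e^{-\mathrm i\omega s}R_\lambda(s)\,ds\Big\|_F^2=\int\Big|\int g(s)e^{-\mathrm i\omega's}ds\Big|^2K(\omega,d\omega').$$

Separating the conditional mean gives $K(\omega,\cdot)=\kappa\,\delta_\omega+K'(\omega,\cdot)$ with $K'\ge0$.

Now $\sqrt d\,DVu_\lambda=\int_0^\infty e^{-\lambda s}R_\lambda(s)\otimes v_s\,ds$ and $\sqrt d\,\partial_{z_0}Vu_\lambda=R_\lambda(0)$. Hence

$$\langle Vu_\lambda,d\Gamma(X)Vu_\lambda\rangle=K\hat X,\qquad\|\partial_{z_0}Vu_\lambda\|^2=K1\le1+K'1.\tag{13}$$

Every log-concave probability measure satisfies a Poincaré inequality (Bobkov, 1999). Let $c_0$ be a Poincaré constant for the law of $z_0$, valid for all types. Then (13) proves (i).

**A positive supersolution.** Put $D^\varepsilon=(I-Q^{1-\varepsilon})/\varepsilon$. By (3), these operators increase as $\varepsilon\downarrow0$, and $D^1=I$. By (3) and the Poincaré inequality in each player's initial state, $D^\varepsilon(t,t)\le c\,L(t)$. So $\mathcal D=\sup_\varepsilon\widehat{D^\varepsilon}$ is finite and strictly positive.

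For $\varepsilon<\varepsilon_0$ we have $Q^{1-\varepsilon}\le I-\varepsilon D^{\varepsilon_0}$. Equation (5) then gives

$$D^\varepsilon\ge V^*\,\frac{I-\Gamma(I-\varepsilon D^{\varepsilon_0})}{\varepsilon}\,V.$$

As $\varepsilon\downarrow0$, the fraction increases to $d\Gamma(D^{\varepsilon_0})$. By (13) and monotone convergence, $\mathcal D\ge K\mathcal D$. Equivalently,

$$K'\mathcal D\le(1-\kappa)\mathcal D.\tag{14}$$

**Reciprocity.** Put $a_t=\nabla^2h_\theta(z_t)$ and $b(t)=\big(\beta\int_0^tC(s)\,ds-P\big)1_{t>0}$. Adding a force $\dot g$ to (4) gives, to first order, $\delta z=g-b*(a\,\delta z)$ and $\delta f=a\,\delta z$. So the operator $G=R\,\partial_t$, which maps $g$ to $\delta f$, is the Volterra series

$$G=a-a\,b\,a+a\,b\,a\,b\,a-\cdots,$$

in which $b$ acts by convolution.

Each $a_t$ is symmetric, and transposing $b$ replaces $P$ by $-P$. Hence $G(-s,-t)^\top$ is the kernel built from $-P$ and the time-reversed path. Reversing time in (2) replaces $M$ by $-M$, and our assumption makes the ensemble invariant under this change. So the random kernels $G(t,s)$ and $G(-s,-t)^\top$ have the same law.

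Put $G_\sigma(t,s)=e^{-\sigma(t-s)}G(t,s)$ and $\hat k(\omega)=\int e^{\mathrm i\omega t}k(t)\,dt$. For Schwartz functions $k$ and $g$, Plancherel's theorem gives

$$\frac1d\int\mathbb E\Big\|\iint k(t-r)G_\sigma(t,s)g(s)\,ds\,dt\Big\|_F^2dr=\frac1{2\pi}\iint|\hat k(\omega)|^2|\hat g(-\omega')|^2\,|\sigma+\mathrm i\omega'|^2K(\omega,d\omega')\,d\omega.$$

By stationarity and the identity in law, the left side is unchanged when $(k(t),g(t))$ is replaced by $(g(-t),k(-t))$. So the measure $|\sigma+\mathrm i\omega'|^2K(\omega,d\omega')\,d\omega$ is symmetric. It follows that $K(\omega,d\omega')\mu(d\omega)$ and $K'(\omega,d\omega')\mu(d\omega)$ are symmetric.

The Cauchy–Schwarz inequality, with weight $\mathcal D(\omega')/\mathcal D(\omega)$, now gives

$$\int\psi\,K'\varphi\,d\mu\le\Big(\int\psi^2\,\frac{K'\mathcal D}{\mathcal D}\,d\mu\Big)^{1/2}\Big(\int\varphi^2\,\frac{K'\mathcal D}{\mathcal D}\,d\mu\Big)^{1/2}.$$

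Together with (14), this proves (ii). ∎

### A.5 Proof of Lemma 5.2

Write $\int_0^\infty e^{-\lambda t}f_t\,dt=\chi_\theta W(u_\lambda)+g$. Given $\theta$, the remainder $g$ is orthogonal to the first chaos, and $\mathbb E|g|^2=d(1-\kappa)p$.

Put $U=\int_0^\infty e^{-\lambda t}(z_t-z_0)\,dt$ and $\Sigma=\chi I-P$. The Laplace transform of (4) reads $\lambda U=(I-\Sigma\chi_\theta)W(u_\lambda)-\Sigma g$. Therefore

$$\mathbb E\big[|\lambda U|^2\mid\theta\big]=p\,\|I-\Sigma\chi_\theta\|_F^2+\mathbb E\big[|\Sigma g|^2\mid\theta\big].$$

If $\|I-\Sigma\chi_\theta\|\le1/2$, then $\|\Sigma^{-1}\|\le2\|\chi_\theta\|\le c$, and the second term controls $\mathbb E[|g|^2\mid\theta]$. Otherwise the first term is at least $p/4$, and $\mathbb E[|g|^2\mid\theta]\le c\,p$ because there are finitely many types. Averaging over types gives $(1-\kappa)p\le c\,|\lambda|^2\,\mathbb E|U|^2$.

By Plancherel's theorem and stationarity,

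$$\int(1-\kappa)p\,d\mu\le c\int_0^\infty e^{-2\sigma t}\,\mathbb E|z_t-z_0|^2\,dt\le\frac c\sigma.$$

Multiplying by $\sigma^2\sup p\le\sigma/\beta$ proves the lemma. ∎
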